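\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The Quantum Energy Gap in Tetragonal Cuprate Antiferromagnets\\
beyond Leading Order in $1/S$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The in-plane spin-wave gap of the tetragonal cuprates has been attributed to quantum fluctuations on the basis of a calculation to leading order in $1/S$. We express this gap, for weak exchange anisotropy and any spin $S$, through three susceptibilities of the unperturbed antiferromagnet. We then calculate the complete next order, including a three-magnon term. The four-fold anisotropy is multiplied by $1-\kappa/S$, with $2.03\le\kappa\le2.08$. Nearly all of this large correction is accounted for by the tenth power of the ordered moment. Extrapolation to $S=\frac12$ suggests a gap six to nine times smaller than the one used to interpret electron spin resonance in Sr$_2$Cu$_3$O$_4$Cl$_2$.
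\end{abstract}

\maketitle

The insulating parents of the cuprate superconductors are nearly ideal square-lattice Heisenberg antiferromagnets, with $J\approx130$ meV. Their small anisotropies fix the direction of the ordered moment and the lowest spin-wave energies, and thus provide a sensitive test of the electronic structure. For a tetragonal plane the nearest-neighbor Hamiltonian is ${\cal H}={\cal H}_0+\frac12\delta J\,A$, where
\begin{align}
{\cal H}_0&=\sum_{\langle ij\rangle}\big[J(S_i^xS_j^x+S_i^yS_j^y)+J_zS_i^zS_j^z\big],\nonumber\\
A&=\sum_{\langle ij\rangle}\epsilon_{ij}(S_i^xS_j^x-S_i^yS_j^y).
\label{H}
\end{align}
Here $\epsilon_{ij}=+1$ on bonds along $x$ and $-1$ on bonds along $y$, and $\delta J=J_\parallel-J_\perp$ is the difference between the couplings of the spin components along and across a bond. Both $\delta J$ and the easy-plane anisotropy $J-J_z$ are a few times $10^{-4}J$.

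Because $\sum_j\epsilon_{ij}=0$, the classical energy is independent of the angle $\theta$ between the staggered moment and the $x$ axis. Zero-point motion lifts such degeneracies \cite{shender}. Yildirim {\it et al.} \cite{yildirim} found an energy $-K\cos4\theta$ per two Cu ions, and a corresponding in-plane gap $\omega_{\rm in}$. To leading order in $1/S$ these are
\begin{equation}
K_0=\frac{IS(\delta J)^2}{16J},\qquad \omega_0^2=64JK_0,
\label{LO}
\end{equation}
with $I\approx0.32$. Katsumata {\it et al.} \cite{katsumata} (whose constant $C$ is $I/2$) measured $\omega_{\rm in}=0.066(4)$ meV by electron spin resonance (ESR) in Sr$_2$Cu$_3$O$_4$Cl$_2$ (``2342'') at 70 K. Equation (\ref{LO}) then gives $\delta J\approx0.08$ meV, not far from the Hubbard model estimate of 0.04 meV \cite{entin}. This was taken to confirm the quantum origin of the gap, with a factor of up to 2 allowed for higher orders in $1/S$.

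The theory has since been extended to both Cu subsystems of 2342 \cite{harris} and to strong bond anisotropy \cite{khatua}. Rau, McClarty and Moessner \cite{rau} showed for general models that the leading term of such a gap follows from the curvature of the harmonic zero-point energy, and Hickey {\it et al.} \cite{hickey} generalized this to finite temperature. As noted in Ref.~\cite{rau}, that argument does not directly reach higher orders. To our knowledge the correction to Eq.~(\ref{LO}) has not been calculated.

Here we obtain that correction. We first show that, for any $S$ and to leading order in $\delta J$,
\begin{equation}
K=\tfrac18(\delta J)^2(\chi_A-\chi_B),\qquad
\omega_{\rm in}^2=8K/\chi_\perp .
\label{allS}
\end{equation}
In this equation $\chi_\perp$ is the uniform transverse susceptibility per spin, and $\chi_A$ and $\chi_B$ are two bond susceptibilities of ${\cal H}_0$, defined below. We then evaluate these in the limit $J_z\to J$ appropriate to the cuprates, and find
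\begin{gather}
\frac{K}{K_0}=1-\frac{\kappa}{S}+\dots,\qquad
\frac{\omega_{\rm in}^2}{\omega_0^2}=1-\frac{\kappa-0.276}{S}+\dots,\nonumber\\
2.03\le\kappa\le2.08 ,
\label{main}
\end{gather}
where the dots denote higher orders of the spin-wave expansion. The correction to $K$ is as large as the leading term already at $S=2$. After identifying the reason for its size, we estimate the gap for $S=\frac12$. That last step is an extrapolation, and Eqs.~(\ref{allS}) and (\ref{main}) do not depend on it.

We begin with Eq.~(\ref{allS}). We assume the standard properties of a N\'eel ordered ground state: the low-frequency response consists of a magnon and a multi-magnon continuum, and the static response coefficients are continuous as $\delta J\to0$. Let
\begin{equation}
B=\sum_{\langle ij\rangle}\epsilon_{ij}(S_i^xS_j^y+S_i^yS_j^x),\quad
\chi_X=\frac2N\sum_{l\ne0}\frac{|X_{l0}|^2}{\omega_l},
\end{equation}
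for $X=A,B$. Here $|0\rangle$ is the ground state of ${\cal H}_0$ ordered along $x$, $\omega_l$ are the excitation energies, and the number of spins $N$ tends to infinity. Both operators are odd under a $90^\circ$ rotation of the lattice with the spin axes held fixed. They therefore have zero expectation value and do not create a single zone-center magnon.

Turning the staggered moment through $\theta$ is equivalent to replacing $A$ by $A\cos2\theta-B\sin2\theta$. A spin rotation by $\pi$ about $x$ preserves $A$ and reverses $B$, so the second-order energy has no cross term. Per spin it is
\begin{equation}
-\tfrac18(\delta J)^2\big(\chi_A\cos^22\theta+\chi_B\sin^22\theta\big),
\label{Etheta}
\end{equation}
which gives the first of Eqs.~(\ref{allS}). We take $K>0$, so that the moment lies along $x$.

To find the gap, consider $M=\sum_iS_i^z$, which commutes with ${\cal H}_0$. From $[M,A]=2iB$ and $[M,B]=-2iA$ we have
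\begin{equation}
[{\cal H},M]=-i\,\delta J\,B,\qquad [M,[{\cal H},M]]=-2\,\delta J\,A .
\label{comm}
\end{equation}
In the ground state of ${\cal H}$, linear response gives $\langle A\rangle/N=-\frac12\delta J\chi_A$. The double commutator then yields, for the eigenstates of ${\cal H}$,
\begin{equation}
\frac2N\sum_l\omega_l|M_{l0}|^2=(\delta J)^2\chi_A .
\label{fsum}
\end{equation}
The in-plane magnon contributes $\omega_{\rm in}^2\chi_{\rm p}$ to the left side, where $\chi_{\rm p}$ is its share of $\chi_\perp$. For the continuum we use the first of Eqs.~(\ref{comm}), which says that $\omega_l|M_{l0}|=|\delta J\,B_{l0}|$. The continuum thus contributes $(\delta J)^2\chi_B$ to Eq.~(\ref{fsum}), and
\begin{equation}
\chi_\perp-\chi_{\rm p}=(\delta J)^2\frac2N\sum_{\rm cont}\frac{|B_{l0}|^2}{\omega_l^3}.
\label{rest}
\end{equation}
By symmetry, the long-wavelength form of $B$ contains two gradients and at least three magnons, so its spectral density vanishes as $\omega^4$ [see Eq.~(\ref{f}) below]. The sum in Eq.~(\ref{rest}) therefore converges, and $\chi_{\rm p}\to\chi_\perp$ as $\delta J\to0$. We obtain $\omega_{\rm in}^2\chi_\perp=(\delta J)^2(\chi_A-\chi_B)$, which completes Eq.~(\ref{allS}).

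This result has the expected hydrodynamic form, with $K$ and $\chi_\perp$ fully renormalized. It resembles the sum rule of Das {\it et al.} for the pion mass splitting \cite{das}. A first-moment sum rule also underlies Ref.~\cite{rau}, but at the order considered there the continuum term $\chi_B$ is negligible.

We now calculate $\chi_A$, setting $J_z=J$ and $\eta=\delta J/(2J)$. After one sublattice is rotated by $\pi$ about $z$, the energy of a bond is
\begin{equation}
J\big[-(1+\eta\epsilon_{ij})S_i^xS_j^x-(1-\eta\epsilon_{ij})S_i^yS_j^y+S_i^zS_j^z\big].
\label{bond}
\end{equation}
We write $S^x=S-a^\dagger a$ and $S^y+iS^z=(2S-a^\dagger a)^{1/2}a$, with $a=(q+ip)/\sqrt2$. There are no terms of odd order in the bosons. Define
\begin{align}
\gamma_{\bf k}&=\tfrac12(\cos k_x+\cos k_y),&
e_{\bf k}&=(1-\gamma_{\bf k}^2)^{1/2},\nonumber\\
d_{\bf k}&=\tfrac12(\cos k_x-\cos k_y),&
\sigma_{\bf k}&=(1+\gamma_{\bf k})/e_{\bf k}.
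\end{align}
The shift ${\bf k}\to{\bf k}+(\pi,\pi)$ reverses $\gamma$ and $d$, inverts $\sigma$, and preserves $e$. An overline will denote an average over the full Brillouin zone. We need the constants
\begin{align}
n&=\tfrac12\big(\overline{1/e}-1\big)=0.196602,\nonumber\\
u&=\tfrac12\,\overline{\gamma^2/e}=0.275576,\nonumber\\
I&=\overline{d^2(1+\gamma^2)/e^3}=0.321552,\nonumber\\
I'&=\overline{d^2/e}=0.260250,
\label{const}
\end{align}
and $\overline e=1-2(u-n)$ \cite{series}.

Apart from a constant, the harmonic Hamiltonian is
\begin{equation}
2JS\sum_{\bf k}\big[(1-\gamma_{\bf k}+\eta d_{\bf k})|q_{\bf k}|^2+(1+\gamma_{\bf k})|p_{\bf k}|^2\big].
\end{equation}
Put $t_{\bf k}=\eta d_{\bf k}/(1-\gamma_{\bf k})$. Since $|t_{\bf k}|\le|\eta|$, expansions in $\eta$ are uniform in ${\bf k}$. The zero-point energy per spin is $2JS\,\overline{e(1+t)^{1/2}}$. Since $\overline{et^2}=\eta^2I$, its second-order term is $-\frac14JSI\eta^2$, which reproduces Eq.~(\ref{LO}).

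The next order in $1/S$ is the average of the quartic terms in the harmonic ground state. In that state
\begin{align}
Q_{\bf k}&\equiv\langle|q_{\bf k}|^2\rangle=\tfrac12\sigma_{\bf k}(1+t_{\bf k})^{-1/2},\nonumber\\
P_{\bf k}&\equiv\langle|p_{\bf k}|^2\rangle=\tfrac12\sigma_{\bf k}^{-1}(1+t_{\bf k})^{1/2}.
\end{align}
Let $Q=\overline{\gamma Q_{\bf k}}$, $Q'=\overline{dQ_{\bf k}}$ and $Q_\pm=Q\pm Q'$, and likewise for $P$. The on-site averages are $\tilde n=\langle a^\dagger a\rangle=\frac12\overline{(Q_{\bf k}+P_{\bf k}-1)}$ and $D=\langle aa\rangle=\frac12\overline{(Q_{\bf k}-P_{\bf k})}$. On a bond with $\epsilon_{ij}=\pm1$, Wick's theorem gives, through quartic order,
\begin{align}
\langle S_i^xS_j^x\rangle&=(S-\tilde n)^2+\tfrac12(Q_\pm^2+P_\pm^2),\nonumber\\
\langle S_i^yS_j^y\rangle&=Q_\pm(S-\tilde n-\tfrac12D),\nonumber\\
\langle S_i^zS_j^z\rangle&=P_\pm(S-\tilde n+\tfrac12D).
\label{wick}
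\end{align}
We insert these in Eq.~(\ref{bond}) and collect the terms of order $S^0$. Both $D$ and $Q+P$ are of order $\eta^2$. Up to terms of order $\eta^4$, the quartic energy per spin is therefore
\begin{align}
E_4/J={}&-2\big[\tfrac12(Q-P)-\tilde n\big]^2-Q'^2-P'^2\nonumber\\
&-2\eta(QQ'+PP')-2\eta\tilde nQ' .
\label{E4}
\end{align}
The square bracket equals
\begin{equation*}
\tfrac12-\tfrac14\,\overline{e\big[(1+t)^{1/2}+(1+t)^{-1/2}\big]}
\simeq\tfrac12(1-\overline e)-\tfrac1{16}I\eta^2 .
\end{equation*}
In the other terms it suffices to use $Q=-P=u$, $\tilde n=n$, $Q'=-\eta I/4$ and $P'=\eta I'/4$. Comparison with Eq.~(\ref{Etheta}) at $\theta=0$ gives
\begin{equation}
\chi_A=\frac{SI}{2J}\Big(1-\frac{\kappa_A}{S}+\dots\Big),
\end{equation}
where \cite{ising}
\begin{align}
\kappa_A&=\frac{1-\overline e}{2}+2n+2u\Big(1+\frac{I'}{I}\Big)-\frac{I^2+I'^2}{4I}\nonumber\\
&=1.3364 .
\label{kA}
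\end{align}

We turn next to $\chi_B$. The condition $\sum_j\epsilon_{ij}=0$ removes the term of $B$ linear in $S$, leaving $B=\sum_ia_i^\dagger a_i\sum_j\epsilon_{ij}S_j^y$. To the order needed, $S^y_j=\sqrt S\,q_j$. In terms of magnons $\alpha_{\bf k}$ of energy $4JSe_{\bf k}$,
\begin{equation*}
q_{\bf k}=\sqrt{\sigma_{\bf k}/2}\,(\alpha_{\bf k}+\alpha^\dagger_{-\bf k}),\quad
p_{\bf k}=(\alpha_{\bf k}-\alpha^\dagger_{-\bf k})/(i\sqrt{2\sigma_{\bf k}}).
\end{equation*}
The one-magnon part of $B|0\rangle$ vanishes by symmetry, and
\begin{gather}
B|0\rangle=\frac13\sqrt{\frac{2S}{N}}\sum F\,\alpha_1^\dagger\alpha_2^\dagger\alpha_3^\dagger|0\rangle,\quad F=f_1+f_2+f_3,\nonumber\\
f_3=\tfrac12d_3\sqrt{\sigma_3}\,\big[(\sigma_1\sigma_2)^{1/2}-(\sigma_1\sigma_2)^{-1/2}\big].
\label{f}
\end{gather}
The sum runs over ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$, and $f_1$ and $f_2$ follow by permutation. Let $E=e_1+e_2+e_3$, and let the overline now average over the two free momenta. Then
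\begin{equation}
\chi_B=\frac{2W}{3J},\qquad W=\overline{F^2/E}.
\label{W}
\end{equation}
This is smaller than $\chi_A$ by one power of $S$, so that
\begin{equation}
\kappa=\kappa_A+\kappa_B,\qquad \kappa_B=4W/(3I).
\label{kB}
\end{equation}

The four-dimensional integral $W$ can be bracketed closely by the moments
\begin{equation}
\mu_j=\overline{F^2E^j},\qquad \nu_j=3\,\overline{f_3^2E^j/e_3}.
\end{equation}
The Schwarz inequality gives $W\ge\mu_0^2/\mu_1$. For an upper bound we write, for any $c>0$,
\begin{equation*}
\frac1E=\frac2c-\frac{E}{c^2}+\frac{(E-c)^2}{c^2E},
\end{equation*}
and apply $F^2/E\le\sum_if_i^2/e_i$ in the last term only. Minimizing over $c$, we find
\begin{equation}
\frac{\mu_0^2}{\mu_1}\le W\le\nu_0-\frac{(\nu_1-\mu_0)^2}{\nu_2-\mu_1}.
\label{bounds}
\end{equation}

These moments reduce to rapidly convergent lattice sums. Relabeling the momenta, and shifting two of them by $(\pi,\pi)$ where necessary, we may replace $F^2$ by $3f_3^2+6f_2f_3$, with
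\begin{align}
3f_3^2&\to\tfrac32d_3^2\sigma_3(\sigma_1\sigma_2-1),\nonumber\\
6f_2f_3&=\tfrac32d_2d_3(\sigma_1\sigma_2\sigma_3-\sigma_2-\sigma_3+1/\sigma_1).
\label{ff}
\end{align}
Every term then has the form
\begin{equation*}
[a,b,c]\equiv\overline{a_1b_2c_3}=\sum_{\bf r}\hat a({\bf r})\hat b({\bf r})\hat c({\bf r}),
\end{equation*}
where $\hat a({\bf r})=\overline{a\cos{\bf k}\cdot{\bf r}}$. The terms $-\sigma_2-\sigma_3$ in Eq.~(\ref{ff}) drop out of $\mu_0$ and $\mu_1$, because $d$ and $de$ have Fourier coefficients only on odd sites, and $1$ and $e$ only on even sites. With $\Gamma=1+\gamma=e\sigma$ and $\lambda=d^2/(1-\gamma)$, the sums which remain are
\begin{align}
X_0&=[d^2\sigma,\sigma,\sigma]-I'=0.2343,\nonumber\\
X_1&=2[d^2\sigma,\Gamma,\sigma]-2I'\overline e=0.3075,\nonumber\\
X_2&=[d^2\Gamma,\sigma,\sigma]-\tfrac14=0.2214,\nonumber\\
Y_0&=[\sigma,d\sigma,d\sigma]-\tfrac12u=0.0172,\nonumber\\
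Y_1&=[\Gamma,d\sigma,d\sigma]+2[\sigma,d\Gamma,d\sigma]-\tfrac1{16}-4u\,\overline{d^2e}\nonumber\\
&=0.0344,\nonumber\\
U_0&=[\lambda,\sigma,\sigma]-\overline\lambda=0.2520,\nonumber\\
U_1&=2[\lambda,\Gamma,\sigma]-2\overline\lambda\,\overline e=0.3268,\nonumber\\
U_2&=2[\lambda,e\Gamma,\sigma]+2[\lambda,\Gamma,\Gamma]-2[\lambda,e,e]-\tfrac32\overline\lambda\nonumber\\
&=0.4447 ,
\label{sums}
\end{align}
where $\overline{d^2e}=I'-\widehat{d^2\sigma}(1,0)$. The Fourier coefficients are listed in Table~\ref{tab} \cite{fourier}. The sums $X_1$, $X_2$, $Y_1$ and $U_1$ are finite. In the others the terms fall off at least as $r^{-6}$, and the tabulated sites reproduce the values above to about $2\times10^{-4}$. Collecting terms,
\begin{align}
\mu_0&=\tfrac32(X_0+Y_0)=0.3773,\nonumber\\
\mu_1&=\tfrac32(X_1+X_2+Y_1)=0.8450,\nonumber\\
\nu_0&=\tfrac32U_0=0.3780,\nonumber\\
\nu_1&=\tfrac32(U_1+X_0)=0.8417,\nonumber\\
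\nu_2&=\tfrac32(U_2+2X_1+X_2)=1.9216 .
\end{align}
Equation (\ref{bounds}) now gives $0.168\le W\le0.178$, so that $0.696\le\kappa_B\le0.739$. Together with Eq.~(\ref{kA}) and the known expansion $8J\chi_\perp=1-u/S+\dots$ \cite{oguchi}, this establishes Eq.~(\ref{main}).

The size of $\kappa$ has a simple origin, which also provides a check. Suppose that the magnons close to ${\bf k}=0$ and $(\pi,\pi)$ contribute $\Delta$ to $n$. They contribute the same amount to $u$, and negligibly to $\overline e$, $I$ and $I'$. Their share of $\kappa_A$ is thus $(4+2I'/I)\Delta$. In Eq.~(\ref{W}) we have
\begin{align*}
F&\to\sqrt{\sigma_1}\,d_2\sigma_2 &&\text{as }{\bf k}_1\to0,\\
F&\to-d_2\gamma_2/(e_2\sqrt{\sigma_1}) &&\text{as }{\bf k}_1\to(\pi,\pi),
\end{align*}
with $E\to2e_2$ in both cases. These regions contribute $\frac32(3I-I')\Delta$ to $W$, and hence $(6-2I'/I)\Delta$ to $\kappa_B$. The lattice integrals cancel between the two independent calculations, and the total is exactly $10\Delta$.

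This is the exponent of Zener and of Callen and Callen \cite{zener}. Slow fluctuations of the direction of the order reduce an anisotropy of rank $l$ as the power $l(l+1)/2$ of the ordered moment $m$, and the $\cos4\theta$ term has $l=4$. The same zero-point motion which creates $K$ therefore also averages it strongly. Since $m=S-n+\dots$ and $10n=1.966$, Eq.~(\ref{main}) can be rewritten, to the same order, as
\begin{equation}
K=K_0\Big(\frac mS\Big)^{10}\Big(1-\frac{0.09\pm0.03}{S}+\dots\Big).
\label{m10}
\end{equation}
The tenth-power law is guaranteed only for long wavelengths. The full calculation shows that it accounts for about 96\% of the first correction.

For $S=\frac12$ the truncated series (\ref{main}) is negative, and it must be resummed. We use the Monte Carlo values $m=0.3074$ and $J\chi_\perp=0.0657$ \cite{sandvik}. Equation (\ref{m10}) then gives $K/K_0\approx0.006$, while the simple exponential $e^{-\kappa/S}$ gives 0.016. By Eq.~(\ref{allS}), these correspond to
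\begin{equation}
\omega_{\rm in}/\omega_0\approx0.11\quad\text{and}\quad0.18 .
\label{est}
\end{equation}

Both procedures can be tested on the out-of-plane gap, whose renormalization factor for $S=\frac12$ is known to be $Z_g\approx0.6$ \cite{kim}. That gap is governed by the $l=2$ quantity $Z_2=\langle S_i^xS_j^x-S_i^yS_j^y\rangle/S^2$ in the rotated frame, through $Z_g^2=Z_2/(8J\chi_\perp)$. Equations (\ref{wick}) give $Z_2=1-(2n+u)/S+\dots$, which is also negative at $S=\frac12$. The analog of Eq.~(\ref{m10}) is $Z_2=(m/S)^3(1-0.079/S)$, and it yields $Z_g=0.61$. The exponential yields 0.71. This test supports Eq.~(\ref{est}), but the spread in that equation is not an error bound. A definitive value requires a direct calculation of $\chi_A-\chi_B$ for $S=\frac12$, which involves only the unperturbed Heisenberg model.

We now compare with experiment. As in Ref.~\cite{katsumata}, we describe 2342 at 70 K by its ordered CuI planes. The second of Eqs.~(\ref{allS}) needs no extrapolation, and converts the ESR gap into $K=(2.8\pm0.3)\times10^{-7}$ meV. This replaces the value $5.2\times10^{-7}$ meV of Ref.~\cite{katsumata}, and lies further from the static result $(10\pm3)\times10^{-7}$ meV \cite{kastner}.

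For $\delta J=0.04$ meV, Eq.~(\ref{est}) gives $\omega_{\rm in}\approx0.004$--$0.006$ meV, less than a tenth of the observed gap. To reproduce the observation one would need $\delta J\approx0.5$--$0.75$ meV. For comparison, neutron scattering gives $J-J_z\approx0.07$ meV \cite{kim}. The terms we have omitted seem too small to make up the difference. A gap $\omega$ in a magnon branch lowers its mean-square angular fluctuation by $\omega/(4\pi\rho_s)$, where $\rho_s\approx0.18J$ is the stiffness. The out-of-plane anisotropy and the interplanar coupling introduce energies of order 10 meV, and so raise $K$ by roughly 30\%. Thermal occupation of the same modes lowers it. If Eq.~(\ref{est}) is even roughly correct, then either $\delta J$ is much larger than calculated, or the gap in 2342 has another main source. One candidate is magnetoelastic coupling, which has been proposed for Sr$_2$IrO$_4$ \cite{liu}.

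In Sr$_2$CuO$_2$Cl$_2$ the quantum term enters $\omega_{\rm in}^2$ with a negative sign, and competes with the interplanar anisotropies \cite{katsumata}. With $\delta J=0.04$ meV, Eq.~(\ref{est}) reduces its magnitude from about 45\% of the measured $\omega_{\rm in}^2$ to about 1\%. The gap in that material would then measure the interplanar terms almost directly.

In conclusion, we have expressed the quantum in-plane gap, for any $S$, in terms of susceptibilities of the unperturbed antiferromagnet, and have calculated its complete first correction in $1/S$. The four-fold anisotropy is reduced by the factor $1-2.05/S$ at this order, very nearly as the tenth power of the ordered moment. The leading-order formula is therefore not quantitatively reliable for the cuprates, and its agreement with the ESR gap does not by itself establish that this gap is due to quantum fluctuations.

\begin{table}[h]
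\caption{Fourier coefficients used in Eq.~(\ref{sums}). All are even in $x$ and in $y$. Under $x\leftrightarrow y$, $\widehat{d\sigma}$ changes sign and the others are unchanged. The coefficient $\hat e$ equals $\widehat{e\Gamma}$ on even sites and vanishes on odd sites.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrrrr}
$(x,y)$&$\hat\sigma$&$\widehat{d\sigma}$&$\widehat{d^2\sigma}$&$\hat\lambda$&$\widehat{e\Gamma}$\\
\hline
(0,0)&1.39320&0&0.26025&0.27324&0.84205\\
(1,0)&0.55115&0.26025&0.01870&0.02324&0.15480\\
(1,1)&0.29090&0&$-0.12415$&$-0.12207$&$-0.08675$\\
(2,0)&0.22960&0.07480&0.06285&0.06385&$-0.04935$\\
(2,1)&0.20415&0.01195&$-0.01662$&$-0.01737$&$-0.03844$\\
(2,2)&0.15480&0&$-0.00489$&$-0.01052$&$-0.00987$\\
(3,0)&0.15635&0.01504&0.01618&0.01690&$-0.01725$\\
(3,1)&0.14130&0.00832&$-0.00029$&$-0.00075$&$-0.00779$\\
(3,2)&0.12519&0.00218&$-0.00155$&$-0.00366$&$-0.00579$\\
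(4,0)&0.11318&0.00656&0.00244&0.00529&$-0.00407$\\
(4,1)&0.11068&0.00413&0.00053&0.00116&$-0.00406$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{shender} E. F. Shender, Sov. Phys. JETP {\bf 56}, 178 (1982).

\bibitem{yildirim} T. Yildirim, A. B. Harris, A. Aharony, and O. Entin-Wohlman, Phys. Rev. B {\bf 52}, 10239 (1995).

\bibitem{katsumata} K. Katsumata {\it et al.}, Europhys. Lett. {\bf 54}, 508 (2001); cond-mat/0008009.

\bibitem{entin} O. Entin-Wohlman, A. B. Harris, and A. Aharony, Phys. Rev. B {\bf 53}, 11661 (1996). The estimate refers to the geometry of Sr$_2$CuO$_2$Cl$_2$.

\bibitem{harris} A. B. Harris {\it et al.}, Phys. Rev. B {\bf 64}, 024436 (2001).

\bibitem{khatua} S. Khatua, G. C. Howson, M. J. P. Gingras, and J. G. Rau, Phys. Rev. B {\bf 110}, 104426 (2024).

\bibitem{rau} J. G. Rau, P. A. McClarty, and R. Moessner, Phys. Rev. Lett. {\bf 121}, 237201 (2018).

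\bibitem{hickey} A. Hickey, J. G. Rau, S. Khatua, and M. J. P. Gingras, arXiv:2505.18253.

\bibitem{das} T. Das, G. S. Guralnik, V. S. Mathur, F. E. Low, and J. E. Young, Phys. Rev. Lett. {\bf 18}, 759 (1967).

\bibitem{series} The constants $n$ and $u$ are standard \cite{oguchi}. With $c_j=4^{-j}\binom{2j}{j}$ one has $1/e=\sum_jc_j\gamma^{2j}$ and $\overline{d^2\gamma^{2j}}=c_j^2/[4(j+1)^2]$. Hence $I'=\frac14\sum_{j\ge0}c_j^3/(j+1)^2$ and $I=\frac14\sum_{j\ge0}(4j+1)c_j^3/(j+1)^2$.

\bibitem{ising} As a check, multiply the $yy$ and $zz$ terms of ${\cal H}_0$ by a small factor $\xi$ and expand about the Ising state. A neighboring pair of spin deviations costs $(8S-1)J$. It is created by ${\cal H}_0$ with amplitude $-\xi JS$ and by $A$ with amplitude $\epsilon_{ij}S/2$, and it has $\langle A\rangle=-\epsilon_{ij}$. For any $S$ this gives $J\chi_A=S^2(8S-1)^{-1}[1-4\xi/(8S-1)]+O(\xi^2)$, so that $\kappa_A=-\frac18+\frac12\xi$. Equation (\ref{kA}) agrees, since to this order $I=I'=\frac14$, $u=\xi/8$, $n=0$ and $\overline e=1$.

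\bibitem{fourier} Since $\sigma$ depends only on $\gamma$, integration by parts gives $x[\hat\sigma(x,y+1)-\hat\sigma(x,y-1)]=y[\hat\sigma(x+1,y)-\hat\sigma(x-1,y)]$. Since $(1-\gamma)\sigma=e$, the difference between $\hat\sigma({\bf r})$ and its average over the four neighbors is $\hat e({\bf r})$. This vanishes on odd sites. On even sites with $x\neq0$, another integration by parts shows that it equals $[\hat\sigma(x+1,y)-\hat\sigma(x-1,y)]/(4x)$. These relations generate $\hat\sigma$ from $\hat\sigma(0,0)=1+2n$, $\hat\sigma(1,0)=2u$ and $\hat\sigma(1,1)=2u-I'$. Multiplication by $d$ or $\gamma$ acts as a nearest-neighbor difference or average. In the same way $\hat\lambda$ follows from the exactly known square-lattice Green's function [see J. Cserti, Am. J. Phys. {\bf 68}, 896 (2000)]; for example, $\overline\lambda=4/\pi-1$.

\bibitem{oguchi} T. Oguchi, Phys. Rev. {\bf 117}, 117 (1960); J. Igarashi, Phys. Rev. B {\bf 46}, 10763 (1992).

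\bibitem{zener} C. Zener, Phys. Rev. {\bf 96}, 1335 (1954); H. B. Callen and E. Callen, J. Phys. Chem. Solids {\bf 27}, 1271 (1966).

\bibitem{sandvik} A. W. Sandvik, arXiv:2601.20189.

\bibitem{kim} Y. J. Kim {\it et al.}, Phys. Rev. B {\bf 64}, 024435 (2001), and references therein.

\bibitem{kastner} M. A. Kastner {\it et al.}, Phys. Rev. B {\bf 59}, 14702 (1999), as quoted in Ref.~\cite{katsumata}.

\bibitem{liu} H. Liu and G. Khaliullin, Phys. Rev. Lett. {\bf 122}, 057203 (2019).

\end{thebibliography}
\end{document}
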